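# Auctions with Reservations: Beyond Two Thirds of the AnyPrice Share for Arbitrary Entitlements

Claude

*Autonomous unpublished manuscript*

*Abstract*—The AnyPrice share (APS) is a standard fairness benchmark for dividing indivisible goods among agents with unequal entitlements. Babaioff, Ezra and Feige showed that additive agents can always be given 3/5 of their APS, and left the best constant open. This paper shows that the constant is strictly larger than 2/3: every instance has an allocation that gives each agent at least 17/25 = 0.68 of her APS. The allocation is produced by a descending auction in which entitlements serve as budgets, and in which an agent may reserve a good and later exchange or release it. The guarantee of each agent holds whatever the others report. We also show that a ratio arbitrarily close to 17/25 can be attained in polynomial time.

## I. INTRODUCTION

Indivisible resources are often divided among parties whose claims differ, such as partners who invested different amounts or regions with different populations. Giving each party a proportional fraction of the total value is then impossible in general, even approximately. A benchmark for this setting has to account for both the indivisibility of the goods and the asymmetry of the claims.

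The *AnyPrice share* [1] does so by treating an entitlement as a budget. An adversary sets prices that sum to one, and the agent buys the best bundle she can afford. Her share is the value she is sure to obtain. A central problem is to determine what fraction of this share can be given to all agents at once.

The natural approach is to sell the goods one at a time, from best to worst. The difficulty is that an agent who needs one valuable good and one modest good must pay for the first before she knows the price of the second. This paper (*i*) designs an auction in which she can postpone this commitment, and (*ii*) shows that doing so does not destroy the guarantees of the other agents.

*Related work:* The closest work is [1], which introduced the APS and analyzed a bidding game with entitlements as budgets. It guarantees an additive agent with entitlement $b_i$ a fraction $\max\{3/5,\,1/(2-b_i)\}$ of her APS. For $n$ equal entitlements it obtains $2n/(3n-1)$, which tends to $2/3$. To our knowledge, $3/5$ is still the best published constant for arbitrary entitlements. Ezra and Garbuz [2] obtain the full APS when all entitlements are small and their sum is bounded away from one. Arbitrary entitlements have also been studied for other shares [3] and for richer valuations [4], [5].

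With equal entitlements, the APS is at least the maximin share (MMS) [1]. For the MMS, a ratio of $7/9$ is achievable [6], and no ratio above $20/21$ is [7]. The latter bound therefore applies to the APS as well. Table I situates our result.

| Valuations | Entitlements | Share | Ratio |
|---|---|---|---|
| additive | equal | MMS | $7/9$ [6] |
| XOS | arbitrary | APS | $1/4$ [5] |
| submodular | arbitrary | APS | $1/3$ [4] |
| additive | arbitrary | APS | $3/5$ [1] |
| additive | arbitrary | APS | $17/25$ (*this work*) |

TABLE I: Share guarantees for indivisible goods.

Several of our ingredients are known. Bidding in proportion to value out of a budget comes from [1], and the reduction to a common ranking from [8], [9]. Tentative assignments are familiar from multi-item auctions [10], and weight functions from bin covering [11].

*Key contributions:* After presenting the model (Section II), we define the reservation auction and establish its basic properties (Section III). We then show that it gives every agent $17/25$ of her APS (Section IV). The analysis splits the weight of each good into levels, and charges different levels to the agents who hold the good at different times. We do not determine the optimal constant, which lies in $[17/25,\,20/21]$. All proofs are in the Appendix.

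## II. SYSTEM MODEL

### A. Allocation model

There are $n$ agents and a set of goods $M=\{1,\dots,m\}$. Agent $i$ has a nonnegative additive valuation $v_i$ and an entitlement $b_i>0$, where $\sum_i b_i\le 1$.

**Definition 1** ([1]). *The AnyPrice share of agent $i$ is*
$$\mathrm{APS}_i=\min_{p\ge0,\ p(M)=1}\ \max\{v_i(S): S\subseteq M,\ p(S)\le b_i\}.$$

The share is positive exactly when the agent values at least $1/b_i$ goods positively. We discard the agents whose share is zero.

We assume that $v_i(1)\ge\dots\ge v_i(m)$ for all $i$. This loses nothing [8], [9]. Sorting an agent's values preserves her APS. Given an allocation of the sorted instance, let the owner of good $j$ pick her favorite remaining original good, for $j=1,2,\dots$ in turn. She receives at least her $j$-th largest value.

### B. Normalization

Each agent has a *target* $\theta_i>0$, ideally equal to $\mathrm{APS}_i$. We measure her values in units of $\theta_i/25$ and her money in units of $b_i/24$. Thus her target is $25$ and her budget is $24$. Prices are common to all agents, but **every numerical value or price in a statement about an agent is in that agent's units**. We drop the index $i$ when it is clear.

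An agent is *satisfied* by a value of at least $17$. For her, a good of value $v$ is

- *large* if $v\ge17$,
- *high* if $14.1\le v<17$,
- *low* if $12.5\le v<14.1$.

Any good with $v\ge 8.5$ is called *heavy*, so two heavy goods satisfy her.

### C. Bid functions

An agent may reserve one high or low good. She then sets aside $\beta$ for it and keeps $B$ for other purchases. Any further value $d$ satisfies her. The parameters are given in Table II.

| Reserved good | $\beta$ | $B$ | $d$ | $\kappa$ |
|---|---|---|---|---|
| high | $16$ | $8$ | $2.9$ | $11/6$ |
| low | $14.4$ | $9.6$ | $4.5$ | $48/35$ |

TABLE II: Parameters of a reservation.

In both rows,
$$\beta+B=24,\qquad \kappa(d-1)\le B/2\le\kappa d\le 2B/3. \tag{1}$$
An agent without a reservation bids according to $\varphi$, and an agent with one according to $\psi$:
$$\varphi(v)=\begin{cases}\min\{v,8\},&v<10,\\ \min\{v,12\},&v\ge10,\end{cases}\qquad \psi(v)=\begin{cases}\min\{\kappa v,B/2\},&v<d,\\ B,&v\ge d.\end{cases}$$

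## III. THE RESERVATION AUCTION

### A. State

Each good is *queued*, *offered*, *reserved* or *sold*. The queue is a suffix $\{t,\dots,m\}$ with *head* $t$, and all queued goods have a common price $\pi$. One good $c$ is offered. The offered good, the reserved goods and the head are called *live*. Each live good $j$ has a price $p_j\ge\pi$, and prices never increase. Initially $c=1$, the other goods are queued, and all prices equal $\max_i b_i$.

An agent is *active* until the goods she has bought or currently reserves satisfy her. An active agent is

- a *holder* if she has a reserved good, denoted by $a$;
- *fresh* if she has bought nothing;
- *mobile* if she is fresh, the queue is nonempty and, in case she is a holder, $v(t)\ge d$.

Let $s$ be the amount she has spent. For a non-holder we set $f=\varphi$ and $r=24-s$. For a holder we set $f=\psi$ and $r=B-s$.

### B. Bids and moves

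Every active agent places the bids in Table III. A bid is a lower bound on prices. The first five apply to every live good $j$ other than her own reserved good, including $j=t$.

| Bid | Condition | Requirement | Move |
|---|---|---|---|
| (P) | always | $p_j\ge\min\{f(v(j)),r\}$ | buy $c$ |
| (L) | fresh, $j$ large | $p_j\ge24$ | buy $c$ |
| (R) | fresh, head heavy, and either $j$ is high and she holds no high good, or $j$ is low and she holds nothing | $p_j\ge16$ if $j$ is high; $p_j\ge14.4$ if $j$ is low | reserve $c$ |
| (D) | mobile, $v(j)+v(t)\ge17$ | $p_j\ge12$ | buy $c$ and $t$ |
| (E) | mobile, $a$ and $j$ high | $p_j\ge p_a$ | reserve $c$ |
| (C) | mobile, $a$ high | $p_a+\pi\ge24$ | buy $a$ and $t$ |

TABLE III: Bids of an active agent and the corresponding moves.

Goods are bought at their current prices. The moves are completed by three rules.

1. After (P), if the buyer is still unsatisfied but the head would satisfy her, she also buys the head. A holder who becomes satisfied in a (P) move buys her reserved good too.
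2. In (L), (R), (D) and (E), the agent releases her previously reserved good, if any. It becomes the offered good at its current price.
3. If $c$ is taken and nothing is released, the head of the remaining queue, if any, becomes the offered good at price $\pi$.

We call the head bought in (D) or (C) the *second good* of that move. Applying (D) to $j=t$ gives a fact that we use repeatedly:
$$\text{if an agent is fresh and the head is heavy for her, then }\pi\ge12. \tag{2}$$

### C. Dynamics

To *lower prices to* $y\le p_c$ means to replace $p_j$ by $\min\{p_j,y\}$ for every live $j\ge c$, and $\pi$ by $\min\{\pi,y\}$. Each step of the auction lowers prices to the least $y\ge0$ at which the following still hold:

- all bids (P), (L), (R), (D) on $c$;
- all bids (E) on $c$ by agents with $a<c$;
- all bids (C).

One of these bids then holds with equality, and its move is executed. Ties are broken arbitrarily. The auction stops when no agent is active or no good is offered. A *moment* is the initial state, or the state right after a lowering or a move.

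The first lemma shows that the extra purchase in rule 1 is affordable, and that an agent who does not make it has money to spare.

**Lemma 1.** *Suppose that an agent is unsatisfied after buying $c$ in a (P) move, and let $H$ be the set of goods she has bought. With the updated $s$ and $r$:*

*(i) $s\le v(H)<17$ for a non-holder, and $s<\kappa(17-v(a))\le\kappa d$ for a holder;*

*(ii) $\pi\le r$;*

*(iii) if the head would not satisfy her, and she is a holder or $s\ge10$, then $f(v(t))\le r/2$.*

**Lemma 2.** *The auction is well defined, all bids hold at every moment, and it stops after $O(m(m+n))$ steps. No agent exceeds her budget. A reserved good has price at most $\beta\le16$ for its holder, and a second good has price at most $12$ for its buyer.*

## IV. PERFORMANCE BOUNDS ANALYSIS

### A. Share guarantee

The auction protects every agent whose target is not too ambitious.

**Theorem 1.** *If $\theta_u\le\mathrm{APS}_u$, then agent $u$ receives a value of at least $\frac{17}{25}\theta_u$, whatever the valuations and targets of the other agents.*

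**Theorem 2.** *Every instance with additive valuations and arbitrary entitlements has an allocation that gives each agent $i$ at least $\frac{17}{25}\mathrm{APS}_i$. For rational inputs and $\varepsilon\in(0,1)$, an allocation with ratio $\frac{17}{25}(1-\varepsilon)$ can be computed in time polynomial in the input size and $1/\varepsilon$.*

The APS is at least the $\ell$-out-of-$k$ maximin share whenever $\ell/k\le b_i$ [1], so the guarantee extends to those shares.

The rest of this section sets up the proof of Theorem 1. We fix an agent $u$ with $\theta_u\le \mathrm{APS}_u$ and suppose that she is still active at the end. All values and prices are now in her units. In particular, agent $k$ has budget $\hat b_k=24b_k/b_u$.

### B. Weights

We give each good a weight $w$ that depends on its value and is nondecreasing in it. If $u$ never reserves a good, we use
$$w(v)=\begin{cases}\min\{v,8\},&v<8.5,\\ \min\{v,12\},&8.5\le v<12.5,\\ 13.6,&\text{low},\\ 16,&\text{high},\\ 24,&\text{large}.\end{cases} \tag{3}$$

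Otherwise $u$ ends as a holder, and we take $B,d,\kappa$ from her final reservation. Let $\lambda=9.6$ if it is low. If it is high, $\lambda\in[8,12]$ will be chosen in the proof. Put $\Lambda=\max\{\lambda,9\}$, $q=24-\lambda$ and $x_+=\max\{x,0\}$. We use
$$w(v)=\begin{cases}\min\{\kappa v,B/2\},&v<d,\\ \min\big\{\lambda,\ \max\{2\Lambda-12,\ \Lambda-\kappa(8-v)_+\}\big\},&d\le v<8.5,\\ \min\{12,\ \Lambda+\kappa(v-9)_+\},&8.5\le v<14.1,\\ \max\{12,\ q-\kappa(16-v)_+\},&\text{high},\\ 24,&\text{large}.\end{cases} \tag{4}$$

**Lemma 3.** *Under either (3) or (4), every set of value at least $25$ has weight at least $24$. Consequently $w(M)\ge24/b_u\ge\sum_k\hat b_k$.*

### C. Charging the weights to the budgets

A released good may be sold for less than its weight, so we cannot simply compare weights with final prices. Instead, for a *level* $z\in(0,24]$ let $A_z=\{j:w(j)\ge z\}$, so that $w(M)=\int_0^{24}|A_z|\,dz$. We account for each level at a moment of its own.

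**Definition 2.** *Level $z$ is* secured *at moment $\tau$ if:*

*(S1) no good of $A_z$ is queued at $\tau$;*

*(S2) every good of $A_z$ sold by $\tau$ was sold for at least $z$, and every good of $A_z$ reserved at $\tau$ by an agent other than $u$ has price at least $z$;*

*(S3) if $k\ne u$ has a good of $A_z$ reserved at $\tau$ and later buys a second good $g$, then $z+w(g)\le\hat b_k$.*

*The level is* lost *if the good offered at $\tau$ belongs to $A_z$.*

By Lemma 2, an agent's budget is at least $3/2$ times the price of her reserved good. Hence, if the reserved goods in (S2) have price at least $P$, then (S3) follows from
$$z+w(g)\le\tfrac32P\quad\text{for every good $g$ queued at }\tau. \tag{5}$$

Given a securing moment for each level, we charge each good of $A_z$, at level $z$, to the agent who owns or reserves it at that moment. An agent's *charge* is the integral over $z$ of the number of goods charged to her.

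**Lemma 4.** *If every level is secured, then each agent $k\ne u$ has charge at most $\hat b_k$. Hence the charge $\chi$ of $u$ and the measure $\mu$ of the lost levels satisfy $\chi+\mu\ge24$.*

The proof of Theorem 1 secures all levels with $\chi+\mu<24$, which is a contradiction.

## V. CONCLUSIONS

We have shown that additive agents with arbitrary entitlements can all receive $17/25$ of their AnyPrice shares, which improves on $3/5$ and exceeds $2/3$. Reservations let an agent delay the decision of how to split her budget. The resulting price drops cost any other agent at most one good per level, which her unspent budget covers. The optimal constant remains open, as does the question of whether it is smaller than for equal entitlements.

## APPENDIX

### Proof of Lemma 1

Every payment is at most $f$ of the good's value, and at least the current $\pi$. An unsatisfied holder has $v(H)<17-v(a)\le d$. This gives (i).

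For (ii), consider first a non-holder.

- If $|H|=1$, then $s+\pi\le2s\le24$.
- If $H$ consists of two values $x\ge y$, then $s+\pi\le\varphi(x)+2\varphi(y)$. For $x<10$ this is at most $24$. For $x\ge10$ it is at most $x+2y<34-x\le24$.
- If $|H|\ge3$, then $s+\pi\le4s/3<24$.

For a holder, $s+\pi\le2s\le B$ if $|H|=1$. Otherwise $s+\pi\le3s/2\le B$, by (i) and (1).

For (iii), a non-holder with $s\ge10$ has $\varphi(v(t))\le v(t)<17-s\le(24-s)/2$. A holder has $\psi(v(t))\le\kappa v(t)\le 2B/3-s$. Since $s<B$, her last payment was not truncated by $r$, so also $\psi(v(t))\le\psi(v(c))\le s$. Averaging these two bounds with weights $3/4$ and $1/4$ gives $(B-s)/2$. □

### Proof of Lemma 2

The bids are monotone in the following sense. If an agent bids on $j$, then she bids at least as much on every live $j'<j$ other than her own reserved good. If the bid on $j$ is not of type (E), the bid on $j'$ can also be chosen not of type (E).

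All bids hold initially. Suppose that they hold before a step.

*Lowering.* The conditions defining $y$ are continuous and nondecreasing in $y$, and they hold at $y=p_c$. So the least $y$ exists. Some condition is then tight; if $y=0$, every (P) bid on $c$ is.

By monotonicity, the bids (P), (L), (R), (D) on later goods still hold. An (E) bid with $a>c$ survives, because $p_a$ is truncated at $y$ too. Now take an (E) bid with $a<c$ on a good $j\ge c$. Then $c$ lies between two high goods and is high, so $y\ge p_a$ and the bid survives. Goods before $c$ keep their prices.

*Move.* A move changes no price. Advancing the head can only remove bids on goods that remain live. A bid on the new head is at most a previous bid on the old head, at the same price $\pi$. It remains to check the mover, if she stays active.

- After (P), her bids only decrease.
- After (R), all prices are at least $12$ by (2), so her bids (P), (D) and (C) hold. Her bids (E) coincide with her former bids (R) on high goods. She has no new bids (L) or (R).
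- After (E), the released good has the same price as her new one. By (C) and $\pi\le p_a$, this price is at least $12$. So her bids on the released good hold.

*Budgets.* A good is reserved either at price $\beta$ or at the price of the good it replaces, and prices only fall. Purchases in (P) moves total at most $24$ for a non-holder and $B$ for a holder, by Lemma 1(ii). The moves (L), (D) and (C) are made by fresh agents, cost at most $24$, and satisfy the mover. A second good is the cheaper of the two goods bought.

*Termination.* At most $m$ moves sell a good, and at most $2n$ are of type (R). Each (E) move decreases the index of the offered good, so at most $m$ of them occur in a row. □

### Proof of Lemma 3

Let $v(S)\ge25$. We may assume that $S$ contains no large good.

*Weights (3).* Only goods of value above $8$ have weight below their value. The shortfall is at most $1$ for a high good and at most $1/2$ for any other. If $S$ has three goods of value above $8$, or has two of which one is high, these alone weigh at least $24$. Otherwise the total shortfall is at most $1$.

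*Weights (4).* Call a good *small* if its value is below $d$, and *capped* if it is small and has weight $B/2$. Every good that is not small weighs at least $6$. An uncapped small good has weight $\kappa v$. A capped good has weight $B/2\ge4$, which by (1) is at least
$$\kappa v-(\kappa d-B/2)\ge\kappa v-\kappa.$$
We first show that every set $T$ of value $R\ge8$ satisfies
$$w(T)\ge\min\{12,\ \lambda+\kappa(R-9)_+\},\qquad\text{and}\qquad w(T)\ge12\ \text{ if }R\ge10.9. \tag{6}$$
This is clear if $T$ contains a high or large good, or two goods that are not small. Otherwise, let $\nu$ be the number of capped goods in $T$.

*Case 1: all goods of $T$ are small.* If $\nu\ge3$, then $w(T)\ge12$, so let $\nu\le2$.

- For a high reservation, $w(T)\ge8\kappa-2(\kappa d-4)=8+2.2\kappa>12$.
- For a low reservation, $w(T)\ge\kappa(R-2)=9.6+\kappa(R-9)$, which gives (6) when $R\ge9$. When $R<9$, either $\nu=2$ and $w(T)\ge9.6$, or $w(T)\ge\kappa(R-1)\ge9.6$.

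*Case 2: exactly one good of $T$ is not small, and its value is $y<14.1$.* If $\nu\ge2$, or if $\nu=1$ and $w(y)\ge\lambda$, then $w(T)\ge12$. The remaining possibilities are as follows.

- If $\nu=0$ and $y$ is heavy, then $w(T)\ge\min\{12,\Lambda+\kappa(R-9)_+\}$.
- If $\nu=0$, $y<8.5$ and $w(y)=\lambda$, then $w(T)\ge\lambda+\kappa(R-8.5)_+$.
- If $w(y)<\lambda$, then $y<8$ and $w(y)\ge\max\{\Lambda-3,\ \Lambda-\kappa(8-y)\}$. For $\nu=0$ we get $w(T)\ge\Lambda+\kappa(R-8)$. For $\nu=1$ we get $w(T)\ge\max\{\Lambda+1,\ \Lambda+\kappa(R-9)\}$.

Each of these bounds implies (6), because $\Lambda+1.9\kappa\ge12$ and $\lambda+2.4\kappa\ge12$.

Now let $x$ be the largest value in $S$, and let $T$ be the rest of $S$. If $x$ is high, then (6) with $R\ge25-x$ gives $w(T)\ge24-w(x)$. If $x<14.1$ and $w(x)=12$, then $R\ge10.9$ and $w(T)\ge12$. We are left with the case where all weights in $S$ are below $12$.

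For a low reservation, (4) is at least (3) on such goods, and we are done.

For a high reservation, consider $\delta(v)=\frac43v-w(v)$. It is at most

- $0$ for small goods;
- $3$ for heavy goods of weight below $12$;
- $10/3$ for the other goods of weight at least $8$;
- $5/2$ for the remaining goods, since they have $w(v)\ge\max\{6,\ 9-\kappa(8-v)\}$.

If $S$ has four goods that are not small, or three goods of weight at least $8$, then $w(S)\ge24$. Otherwise the sum of $\delta$ over $S$ is at most $\frac{20}3+\frac52<\frac{28}3$, and so $w(S)>\frac{100}3-\frac{28}3=24$.

Finally, apply Definition 1 to the prices $w/w(M)$. Since $\mathrm{APS}_u\ge25$, some set $S$ of value at least $25$ has $24\le w(S)\le b_u\,w(M)$. □

### Proof of Lemma 4

Fix $k\ne u$. Call a good a *side good* of $k$ if she buys it as a second good, or as the offered good or the head in a (P) move. At any moment she owns or reserves at most one other good, which we say is in her *slot*.

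By (S2), a side good contributes to her charge at most the smaller of its price and its weight. Her slot contributes at most one unit per level. It therefore suffices to show that
$$z+(\text{charge for her side goods})\le\hat b_k$$
for every level $z$ at which her slot is charged. If there is no such level, the bound follows from her budget. There are three cases.

*She makes an (L) move.* Then she has no side goods, and $z\le\hat b_k$ by (S2).

*She makes no (L), (D) or (C) move.* By (S2), $z$ is at most the price of a good she reserved. This is at most the amount $\beta$ set aside for her final reservation, since reservations only change from low to high. Her side goods were bought out of the remaining amount $B$.

*She makes a (D) or (C) move.* Then her only side good is the second good $g$. If $z$ is secured after this move, then $z$ is at most the price of the other good she bought, and the two prices sum to at most $\hat b_k$. If $z$ is secured before the move, (S3) applies.

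By (S1), the only uncharged good of $A_z$ can be the offered one. Thus
$$w(M)\le\sum_{k\ne u}\hat b_k+\chi+\mu,$$
and Lemma 3 gives $\chi+\mu\ge\hat b_u=24$. □

### Proof of Theorem 1

Since $u$ stays active, the auction ends with an empty queue and no offered good. For $y>0$, let $\tau(y)$ be the first moment at which no queued good has value at least $y$.

We verify (S2) using the bids of $u$. A move changes no price and sells only live goods, so bids that are valid just before a move control the sold and reserved goods right after it.

**Case 1: $u$ never reserves.** We use the weights (3). Whenever $u$ buys, the head is not heavy, since otherwise rule 1 would satisfy her. In particular, she is fresh until $\tau(8.5)$.

*Levels in $(0,8]\cup(10,12]$.* Every good of $A_z$ has $\varphi\ge z$, so (P) keeps its price at least $z$ as long as $r\ge z$. If $r\ge z$ throughout, we secure $z$ at the end.

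Otherwise we secure $z$ right after the purchase that makes $r<z$. At that point $s>12$. By Lemma 1(iii), the offered and queued goods then have weight at most $r/2<z/2$. So (5) holds with $P=z$, and the level is not lost.

*Levels in $(8,10]$.* Here $A_z$ consists of heavy goods. We secure $z$ at $\tau(8.5)$. By (2) we may take $P=12$, and $10+8\le\frac32\cdot12$.

*Levels in $(12,16]$.* We again use $\tau(8.5)$. By (R) and (L), we may take $P=14.4$ for $z\le13.6$ and $P=16$ otherwise. In both cases $z+8\le\frac32P$.

*Levels in $(16,24]$.* Here $A_z$ consists of large goods, and (L) gives $P=24$ while $u$ is fresh. We secure $z$ right after her first purchase, or at the end if there is none. The offered and queued goods then weigh at most $8$, so (5) holds and the level is not lost.

Thus $\mu\le2+4$. By (S2) and Lemma 1(i), $\chi\le s<17$. This contradicts Lemma 4.

**Case 2: $u$ ends as a holder.** Let $a^*$ be her final reserved good. Up to her last (R) move she is fresh, the head is heavy, and all prices are at least $12$. From then on she is mobile at every moment before $\tau(d)$, because a purchase made while $v(t)\ge d$ would satisfy her. Her (P) bid on the head therefore keeps $\pi\ge B$ up to $\tau(d)$.

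If $a^*$ is high, let $\lambda$ be the minimum of $12$ and the value of $\pi$ at $\tau(d)$. If $a^*$ is low, recall that $\lambda=9.6$. In both cases
$$\pi\ge\lambda\ge B\quad\text{up to and including }\tau(d). \tag{7}$$
We use the weights (4).

*Levels in $(0,B]$.* Every good of $A_z$ has $\psi\ge z$. As in Case 1, we secure $z$ at the end, or right after the purchase that makes $r<z$. By Lemma 1(iii), condition (5) holds with $P=z$ and the level is not lost.

*Levels in $(B,\lambda]$.* These occur only when $a^*$ is high. We secure $z$ at $\tau(d)$, with $P=\lambda$ by (7). The queued goods weigh at most $4<z/2$.

*Levels in $(\lambda,\Lambda]$.* Here $\lambda<\Lambda=9$, and $A_z$ is the set of heavy goods. We secure $z$ at $\tau(8.5)$, with $P=12$. The queued goods weigh at most $\lambda$, and $z+\lambda\le18$.

*Levels in $(\Lambda,12]$.* Write $z=\Lambda+\kappa\sigma$, where $0<\sigma\le1.75$. Then $A_z$ is the set of goods of value at least $9+\sigma$. We secure $z$ at $\tau(8-\sigma)$. Since $8-\sigma>d$, the bids (D) keep the prices of $A_z$ at least $12$ until then, which gives (S2).

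For (S3), let $k$ reserve a good of $A_z$ at that moment, so that $\hat b_k\ge18$. Let $g$ be her later second good, so that $v(g)<8-\sigma$.

- If $v(g)<d$, then $z+w(g)\le12+4.8<18$.
- If $v(g)\ge d$, then $w(g)\le\Lambda-\kappa\sigma$, so $z+w(g)\le2\Lambda=\max\{18,2\lambda\}$. By (7), $g$ is bought at a price of at least $\lambda$. Lemma 2 then gives $\hat b_k\ge2\lambda$.

*Levels in $(q,24]$.* Here $A_z$ consists of large goods. These levels are secured as in Case 1, and are not lost.

It remains to treat the levels in $(12,q]$, for which $A_z$ contains only high and large goods.

*Subcase 2.1: $a^*$ is low.* Here $q=14.4$. We secure these levels at $\tau(8.5)$. By (R) and (L) we may take $P=16$, and $14.4+9.6\le\frac32\cdot16$.

Only levels in $(9.6,14.4]$ can be lost. Agent $u$ never reserves a good other than $a^*$, and $w(a^*)=12$. By Lemma 1(i),
$$\chi+\mu\le12+\kappa d+4.8<23,$$
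which contradicts Lemma 4.

*Subcase 2.2: $a^*$ is high.* If $\lambda=12$, no levels remain. Suppose that $\lambda<12$.

Just before $\tau(d)$ we have $\pi=\lambda$, so (C) shows that the good reserved by $u$ has price at least $q$. The price of her high reservation never increases, even across exchanges. Before she made that reservation, she bid $16\ge q$ on high goods. Hence, by (R), (E) and (L), every high or large good that is live or sold has price at least $q$, up to the move that leads to $\tau(d)$.

Let $\tau_0$ be the first moment at which $\pi=\lambda$. It precedes $\tau(d)$ and follows a lowering of $\pi$. The offered good at $\tau_0$ therefore has price $\lambda<q$, so it is neither high nor large. By (2), no queued good is heavy at $\tau_0$, so the queued goods weigh at most $\lambda$.

- We secure the levels $z\le\frac32q-\lambda$ at $\tau_0$. Condition (5) holds with $P=q$, and these levels are not lost.
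- We secure the other levels at $\tau(d)$, again with $P=q$. The queued goods then weigh at most $4$, so (5) holds.

We make one adjustment to the charges. Suppose that a level $z>w(a^*)$ is secured at $\tau_0$, and that the good reserved by $u$ at $\tau_0$ belongs to $A_z$. Then this good is not $a^*$. At $\tau_0$, the good $a^*$ is not sold, queued or offered, so some $k\ne u$ reserves it, at a price of at least $q$. The slot of $k$ is uncharged at level $z$, and we move the unit of charge from $u$ to that slot. The proof of Lemma 4 uses only that a charged slot has price at least $z$ and that its owner satisfies the inequality in (S3). Both hold for $k$, so the lemma remains valid.

Agent $u$ makes no exchange after $\tau(d)$, and $w(a^*)\ge12$. So, for every $\lambda\in[8,12]$, her slot is now charged only at levels up to $w(a^*)$. By Lemma 1(i) and (4),
$$\chi\le w(a^*)+\kappa\big(17-v(a^*)\big)\le\max\{12+\kappa d,\ 24-\lambda+\kappa\}.$$
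The lost levels lie in $(8,12]\cup\big(\max\{12,\frac32q-\lambda\},\,q\big]$. Hence
$$\mu\le4+\min\{12-\lambda,\ \tfrac32\lambda-12\}\le\min\{6.4,\ \tfrac32\lambda-8\}.$$
Combining the two bounds,
$$\chi+\mu\le\max\{18.4+\kappa d,\ 16+\kappa+\lambda/2\}<24,$$
since $\kappa d<5.4$, $\kappa<2$ and $\lambda\le12$. This contradicts Lemma 4. □

### Proof of Theorem 2

For existence, apply Theorem 1 with $\theta_i=\mathrm{APS}_i$ for all $i$, and assign any unsold goods arbitrarily.

For the algorithm, start from $\theta_i=v_i(M)\ge\mathrm{APS}_i$ and run the auction. If some agent $u$ is unsatisfied, then $\theta_u>\mathrm{APS}_u$ by Theorem 1. Multiply $\theta_u$ by $1-\varepsilon$ and run the auction again. Throughout, $\theta_i\ge(1-\varepsilon)\mathrm{APS}_i$, so the final allocation has the claimed ratio.

A positive APS is at least the agent's smallest positive value $v_i^{\min}$. Hence $\theta_i$ is reduced at most $1+\varepsilon^{-1}\ln\big(v_i(M)/v_i^{\min}\big)$ times.

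Each run has polynomially many steps by Lemma 2. Every new price is a bid computed from the input, an existing price, half of a budget, or a budget minus an existing price. All numbers therefore have polynomial length. □
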